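\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{The Sharp Mixing Rate for the Law of Large Numbers\\
on Dynamical Random Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nearest-neighbor random walks on stationary dynamical random environments in $1+1$ dimensions, where covariances between boxes of side $5r$ at time-distance $r$ are at most $\varphi(r)$.
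Blondel, Hil\'ario and Teixeira proved a law of large numbers when $\varphi(r)=O(r^{-\alpha})$ with $\alpha>8$, and asked whether $\varphi(r)\to0$ is enough.
We show that the exact condition is $\int_1^\infty\varphi(r)\,dr/r<\infty$: it implies the strong law, and every non-increasing rate that violates it admits a uniformly elliptic counterexample.
For polynomial rates with any $\alpha>0$ we obtain the optimal deviation bound $t^{-\alpha}$ and show that fluctuations are $O(t^{1-\kappa})$ for some $\kappa>0$.
If one only assumes $\varphi(r)\to0$, a weak law still holds with a time-dependent centering.
\end{abstract}

\noindent Mathematics Subject Classification (2020): 60K37, 60K35, 60F15.\\
{\bf Keywords:} dynamic random environments, law of large numbers, mixing rates, renormalization.

\section{Introduction}

A random walk on a dynamical random environment does not sample the environment fairly, because some space-time structures attract it and carry it along.
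For this reason the ergodic theorem does not by itself provide an asymptotic speed, and it is natural to ask how much mixing is needed for a Law of Large Numbers (LLN).

When the environment mixes uniformly over its past, the LLN follows from approximate regeneration \cite{CZ,AHR} or from the analysis of the environment seen by the walker \cite{RV}.
Many natural dynamics, the contact process and the East model among them, lack this uniformity.

Blondel, Hil\'ario and Teixeira \cite{BHT} showed that for nearest-neighbor walks on $\ZZ$ a bound on covariances is enough.
Their hypothesis has the form
\begin{equation}\label{e:informal}
\parbox{0.82\textwidth}{two events supported on space-time boxes of side at most $5r$, at time-distance at least $r$ from each other, have covariance at most $\varphi(r)$.}
\end{equation}
For $\varphi(r)=cr^{-\alpha}$ with $\alpha>8$, they proved that $X_t/t$ converges almost surely to a constant $v$ and that $\PP[|X_t/t-v|\ge\eps]\le t^{-\alpha/4}$ for large $t$.
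They left open whether the LLN follows from $\varphi(r)\to0$ alone (see the last remark of \cite[Section~9]{BHT}).

Their method has since been carried to other settings.
Allasia \cite{All} treated uniformly elliptic walks with finite-range jumps, for $\alpha>11$ and with the same deviation exponent.
Conservative particle systems are studied in \cite{HKT,ABHS,CP}, under lateral or sprinkled decoupling inequalities in place of \eqref{e:informal}.
Allasia, Baldasso, Blondel and Teixeira \cite{ABBT} obtained an LLN for $\alpha>1$ and a Central Limit Theorem for $\alpha>2$, in any dimension.
They assume uniform ellipticity and the existence of an auxiliary field with a random Markov property, and their exponent refers to that field.
Lower bounds on the fluctuations of symmetric walks appear in \cite{BHKT}.
To our knowledge, for environments that are only known to satisfy \eqref{e:informal}, the threshold $\alpha>8$ had not been lowered.

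In the other direction, there are ergodic and even mixing environments on which the LLN fails: see \cite[Section~9]{BHT}, and the related constructions of Chaika and Krishnan \cite{CK} and of Bakhtin and Li \cite{BL}.
As noted in \cite{BHT}, the example given there does not satisfy \eqref{e:informal} with $\varphi(r)\to0$.

\medskip
In this paper we close the gap between these two kinds of results.
Theorems~\ref{t:main} and~\ref{t:converse} state that, for a non-increasing function $\varphi$,
\begin{equation}\label{e:dini}
\int_1^\infty\frac{\varphi(r)}{r}\,dr<\infty
\end{equation}
is necessary and sufficient for \eqref{e:informal} to imply the LLN.
Thus $\varphi(r)\asymp(\log r)^{-1-\eps}$ is enough and $\varphi(r)\asymp(\log r)^{-1}$ is not.
In particular, the question of \cite{BHT} has a negative answer.
What remains true whenever $\varphi(r)\to0$ is that $X_t/t$ concentrates around its median, which may keep oscillating (Theorem~\ref{t:weak}).

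We also sharpen the concentration inequality.
If $\varphi(r)=cr^{-\alpha}$ with any $\alpha>0$, then for some $\kappa=\kappa(\alpha)>0$,
\begin{equation}\label{e:nagaev}
\PP\Big[\sup_{s\le t}|X_s-vs|>z\Big]\le C\,t\,z^{-1-\alpha}
\qquad\text{for all $t\ge1$ and $t^{1-\kappa}\le z\le t$},
\end{equation}
see Theorem~\ref{t:poly}.
This is the ``one big jump'' form known for sums of independent heavy-tailed variables \cite{Nag}, and its order cannot be improved.
Finally, \cite{BHT} proved for $\alpha>8.5$ that a walker which only jumps to the right, and does so with positive probability, has positive speed.
We show that \eqref{e:dini} is enough for this as well.

\begin{remark}
As in \cite{BHT}, we rely on the fact that trajectories cannot cross, so our results do not cover the finite-range walks of \cite{All}.
We do not prove a Central Limit Theorem, and the exponent $\kappa$ that we obtain is very small.
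\end{remark}

\section{Mathematical setting and main results}\label{s:setting}

We work in the setting of \cite{BHT} and write $\LL=\ZZ\times\RR_+$.
The letters $c,C$ denote positive constants that may vary between occurrences.
Unless we say otherwise, they may depend on the model.

\subsection{Environment}

The environment is a random field $\eta=(\eta_t(x))_{(x,t)\in\LL}$, c\`adl\`ag in $t$, with values in a countable set $S$.
Each site $x$ carries a clock that rings at random times $0<T^x_1<T^x_2<\cdots$ tending to infinity.
Neighboring clocks never ring simultaneously.
The clocks may depend on $\eta$, and we regard their rings as a random set $\mathcal T=\{(x,T^x_i)\}\subset\LL$.

\begin{assumption}\label{a:inv}
The joint law of $(\eta,\mathcal T)$ is invariant under the shifts by elements of $\LL$.
\end{assumption}

A \emph{box} is a set $[x,x')\times[t,t')\subset\RR^2$, and the \emph{time-distance} between two boxes is the distance between their projections on the time axis.
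A \emph{rate} is a non-increasing function $\varphi:[1,\infty)\to(0,\infty)$.
We call it \emph{doubling} if $\inf_r\varphi(2r)/\varphi(r)>0$.

\begin{definition}[Decoupling inequality]\label{d:dec}
Let $\varphi$ be a rate.
We say that $\mathscr D(\varphi)$ holds if
\[
\Cov(f_1,f_2)\le\varphi(r)
\]
whenever $r\ge1$, the boxes $B_1,B_2$ have sides at most $5r$ and time-distance at least $r$, and each $f_i$ is a $[0,1]$-valued measurable function of the restriction of $(\eta,\mathcal T)$ to $B_i\cap\LL$.
\end{definition}

\subsection{Random walker}

Each ring $(x,T_i^x)$ has a mark $U^x_i$.
The marks are i.i.d., uniform on $[0,1]$ and independent of $(\eta,\mathcal T)$.
We write $\PP$ for the joint law of all these objects.
Fix an integer $\ell\ge1$ and a measurable function $g:S^{2\ell+1}\times[0,1]\to\{-1,0,1\}$.
A walker at $x$ waits for the next ring $t=T^x_i$ and then moves to
\[
x+g\big(\eta_t(x-\ell),\dots,\eta_t(x+\ell),U^x_i\big).
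\]
As in \cite{BHT}, this rule is assumed to produce c\`adl\`ag trajectories for all times.
Let $X^{(x,s)}_t$ be the position at time $s+t$ of the walker that is at $x$ at time $s$, and let $X=X^{(0,0)}$.
Walkers at neighboring sites never jump together, and walkers that meet stay together.
Hence
\begin{equation}\label{e:mono}
X^{(x,s)}_t\le X^{(x',s)}_t\qquad\text{whenever }x\le x'.
\end{equation}

\begin{assumption}\label{a:speed}
There is $c_0>0$ such that $\PP[\sup_{s\le t}|X_s|>2t]\le c_0^{-1}e^{-c_0t}$ for all $t>0$.
\end{assumption}

In \cite{BHT} this bound is imposed on all paths that jump only at rings, so Assumption~\ref{a:speed} is weaker than the corresponding hypothesis there.

\subsection{Main theorems}

\begin{theorem}\label{t:main}
Suppose that Assumptions~\ref{a:inv} and~\ref{a:speed} hold, together with $\mathscr D(\varphi)$ for a rate satisfying \eqref{e:dini}.
Then there is a constant $v\in[-2,2]$ such that
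\begin{equation}\label{e:lln}
\lim_{t\to\infty}\frac{X_t}{t}=v\qquad\PP\text{-a.s.}
\end{equation}
If moreover $\varphi$ is doubling, then for every $\eps>0$ and $t\ge1$,
\begin{equation}\label{e:dev}
\PP\Big[\sup_{s\le t}|X_s-vs|>\eps t\Big]\le C(\eps)\,\varphi(t).
\end{equation}
\end{theorem}

Condition \eqref{e:dini} cannot be relaxed.

\begin{theorem}\label{t:converse}
Let $\varphi$ be any rate for which \eqref{e:dini} fails.
There is an environment with $S=\{-1,0,1\}$ having the following property.
Let the clocks be independent rate-one Poisson processes, independent of $\eta$, and let the walker jump to the right with probability $1/2+\eta_t(x)/4$ and to the left otherwise.
Then Assumptions~\ref{a:inv} and~\ref{a:speed} and $\mathscr D(\varphi)$ hold, but
\[
\liminf_{t\to\infty}\frac{X_t}{t}\le-\frac15
\quad\text{and}\quad
\limsup_{t\to\infty}\frac{X_t}{t}\ge\frac15\qquad\PP\text{-a.s.},
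\]
and $X_t/t$ does not converge in distribution.
\end{theorem}

In the next three statements we assume again Assumptions~\ref{a:inv} and~\ref{a:speed} and $\mathscr D(\varphi)$.
We write $\med(X_t)$ for any median of $X_t$.

\begin{theorem}\label{t:weak}
If $\varphi(r)\to0$, then $(X_t-\med(X_t))/t\to0$ in probability.
\end{theorem}

\begin{theorem}\label{t:poly}
For every $\alpha>0$ there is $\kappa\in(0,1)$, depending only on $\alpha$, such that if $\varphi(r)=O(r^{-\alpha})$, then \eqref{e:nagaev} holds and $X_t-vt=O(t^{1-\kappa})$ almost surely.
\end{theorem}

\begin{theorem}\label{t:pos}
If \eqref{e:dini} holds, $g$ takes values in $\{0,1\}$ and $\PP[X_1\ge1]>0$, then $v>0$.
\end{theorem}

\begin{remark}
One further assumption of \cite{BHT} gives $\liminf_t\PP[\pm X_t\ge ut]=0$ for all $u>1$.
Together with \eqref{e:lln}, it forces $|v|\le1$.
So Theorem~\ref{t:main} contains the main theorem of \cite{BHT}.
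\end{remark}

\begin{remark}
The right-hand sides of \eqref{e:nagaev} and \eqref{e:dev} have the optimal order; see Section~\ref{ss:optimal}.
\end{remark}

Section~\ref{s:strategy} states the two tools behind our positive results, which are proved in Sections~\ref{s:dev} and~\ref{s:delay}.
The latter also contains the proof of Theorem~\ref{t:weak}.
Theorems~\ref{t:main}, \ref{t:poly} and~\ref{t:pos} are proved in Sections~\ref{s:main}, \ref{s:poly} and~\ref{s:pos}.
Section~\ref{s:app} contains examples, and Section~\ref{s:counter} the proof of Theorem~\ref{t:converse}.

\section{Strategy of the proof}\label{s:strategy}

Until the end of Section~\ref{s:pos}, Assumptions~\ref{a:inv} and~\ref{a:speed} and $\mathscr D(\varphi)$ are in force.
We will compare $X$ with walkers started at deterministic points.
For $z\in\RR$ and $s\ge0$, the displacement process
\[
D^{z,s}_t:=X^{(\lfloor z\rfloor,s)}_t-\lfloor z\rfloor,\qquad t\ge0,
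\]
has the same law as $X$.
Since $X_s$ is an integer, \eqref{e:mono} gives
\begin{equation}\label{e:comp}
X_s\le z\quad\Longrightarrow\quad X_{s+t}\le z+D^{z,s}_t\ \text{ for all }t\ge0.
\end{equation}

Let $\psi(t)=1$ for $0<t<4\ell+2$, and $\psi(t)=\min\{1,\varphi(t/2)+2c_0^{-1}e^{-c_0t}\}$ for $t\ge4\ell+2$.
This function is non-increasing, and $\PP[\sup_{s\le t}|X_s|>2t]\le\psi(t)$.
The decoupling inequality is used only through the following lemma.

\begin{lemma}\label{l:dec}
Let $t>0$, $z_1,z_2\in\RR$ and $s_2\ge s_1+2t$.
If $E_i$ is an event determined by $(D^{z_i,s_i}_s)_{s\le t}$ for $i=1,2$, then
$\PP[E_1\cap E_2]\le\PP[E_1]\PP[E_2]+\psi(t)$.
\end{lemma}

\begin{proof}
We may assume $\psi(t)<1$, so that $t\ge4\ell+2$.
Let $x_i=\lfloor z_i\rfloor$ and $E_i'=E_i\cap[\sup_{s\le t}|D^{z_i,s_i}_s|\le2t]$.
The event $E_i'$ is determined by the environment, rings and marks in
\[
B_i=[x_i-2t-\ell,\ x_i+2t+\ell+1)\times[s_i,\ s_i+1.1t).
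\]
These boxes are as in Definition~\ref{d:dec} with $r=0.9t$.
Given $(\eta,\mathcal T)$, the events $E_1'$ and $E_2'$ are independent, and $\PP[E_i'\mid\eta,\mathcal T]$ depends only on the restriction of $(\eta,\mathcal T)$ to $B_i$.
Hence $\PP[E_1'\cap E_2']\le\PP[E_1]\PP[E_2]+\varphi(0.9t)$.
Finally, $\PP[E_i\setminus E_i']\le c_0^{-1}e^{-c_0t}$.
\end{proof}

The same facts hold for $-X$, with the same $\psi$.
So everything that we deduce from them also applies to $-X$.

We measure deviations to the right of a line of slope $u$ by
\[
G^u_t:=\sup_{s\le t}(X_s-us),\qquad h_u(z,t):=\PP[G^u_t>z].
\]
The function $h_u(z,t)$ is non-increasing in $u$ and $z$, and non-decreasing in $t$.
Our main tool says that an upper bound on the speed, observed at a single scale $L$, persists at all larger scales up to an explicit loss.

\begin{proposition}[Finite-size criterion]\label{p:crit}
For every integer $a\ge1$ there is $M\ge1$, depending only on $a$, with the following property.
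Let $\chi\ge\psi$ be non-increasing, let $u\in\RR$ and $L,\Lambda>0$, and let $N\ge M$ be an integer.
Assume that
\begin{align}
&\PP[X_L>uL]+\chi(L)\le2^{-(a+1)N},\label{e:H1}\\
&h_u(\Lambda t/8,t)\le\chi(t)\quad\text{for all }t\ge L.\label{e:H2}
\end{align}
Define
\[
\Sigma_n=\sum_{m=0}^n\chi(2^mL),\qquad
Q_n=2^{-an}+\sum_{m=0}^n2^{-a(n-m)}\chi(2^mL).
\]
Then for all $\theta\in(0,1]$ and $t\ge L/\theta$, with $n=\lfloor\log_2(\theta t/L)\rfloor$,
\begin{equation}\label{e:crit}
h_u\Big(\big(\theta+M2^{-N}+M\Sigma_n\big)\Lambda t,\ t\Big)\le\frac{M}{\theta}\,Q_n.
\end{equation}
\end{proposition}

Note that $\sum_nQ_n\le2+2\Sigma_\infty$.
Also, since $G^u_t\le\sup_{s\le t}|X_s|+|u|t$,
\begin{equation}\label{e:default}
\text{\eqref{e:H2} holds with $\chi=\psi$ and $\Lambda=40$ whenever $|u|\le3$.}
\end{equation}

The picture behind the proposition is the following.
The walker should meet a structure that displaces it by $z$ at rate about $\varphi(z)/z$ per unit time.
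Each dyadic scale $z$ can therefore shift the speed by about $\varphi(z)$, and \eqref{e:dini} says that these shifts are summable.
From \cite{BHT} we borrow the ideas of raising the reference speed slightly at each scale and of finding two well-separated bad events inside a larger one.
The new point is to treat the size $z$ and the duration $t$ of a deviation as separate parameters, and to propagate a bound on $h_u(z,t)$ that is linear in $t$.
This makes the loss of speed at each scale proportional to the decoupling error.

The second tool is a short form of the triadic argument for ``threatened points'' in \cite[Section~5]{BHT}.
A walker that cannot exceed a certain speed cannot make up for a delay, and an interval of length $3L$ offers two nearly independent occasions for one.

\begin{lemma}\label{l:square}
For all $x,y\in\RR$ and $L>0$,
\[
\PP[X_{3L}>x+2y]\le\PP[X_L>x]^2+4\,\PP[X_L>y]+\psi(L).
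\]
\end{lemma}

After $m$ iterations, this lemma lowers an upper bound on the speed by order $3^{-m}$, with a failure probability that is doubly exponentially small in $m$.
Proposition~\ref{p:crit} then carries the improvement to larger scales at a cost much smaller than $3^{-m}$.

\section{Deviations from a line}\label{s:dev}

This section proves Proposition~\ref{p:crit}.
We first show how to increase the duration in a bound on $h_u$, then how to increase the size, and finally we alternate the two steps.

\subsection{Longer times}

\begin{lemma}\label{l:time}
For $u\in\RR$, $z,\tau>0$ and every integer $k\ge1$,
\begin{align}
h_u(z,k\tau)&\le k\,\PP[X_\tau>u\tau\text{ or }G^u_\tau>z],\label{e:time1}\\
h_{u'}(z,k\tau)&\le k\,h_u(z,\tau)\qquad\text{if }u'\ge u+z/\tau.\label{e:time2}
\end{align}
\end{lemma}

\begin{proof}
Suppose that for each $0\le i<k$ the process $D=D^{iu\tau,i\tau}$ satisfies $D_\tau\le u\tau$ and $\sup_{s\le\tau}(D_s-us)\le z$.
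By \eqref{e:comp} and induction, $X_{i\tau}\le iu\tau$ for all $i\le k$.
By \eqref{e:comp} again, $G^u_{k\tau}\le z$.
A union bound gives \eqref{e:time1}.
For \eqref{e:time2}, apply \eqref{e:time1} to $u'$ and note that each of $X_\tau>u'\tau$ and $G^{u'}_\tau>z$ implies $G^u_\tau>z$.
\end{proof}

\subsection{Larger deviations}

A deviation either happens quickly or contains two smaller ones, whose separation is comparable to their duration.

\begin{lemma}\label{l:size}
Let $u\in\RR$, $z,t>0$, let $j\ge1$ be an integer and put $\tau_i=2^{-i}t$.
If $\zeta_2,\dots,\zeta_j>0$ have sum at most $z/8$, then
\begin{equation}\label{e:size}
h_u(z,t)\le9\cdot2^j\,h_u(z/8,\tau_j)
+8\sum_{i=2}^j2^i\Big(\frac{z}{\zeta_i}\Big)^2\big(h_u(\zeta_i,\tau_i)^2+\psi(\tau_i)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G^u$.
The \emph{gain} of a time interval $[s,s']$ is $G_{s'}\wedge z-G_s\wedge z\ge0$.
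The intervals of \emph{generation} $i$ are $[k\tau_i,(k+1)\tau_i]$, with index $0\le k<2^i$.
For $2\le i\le j$, call such an interval \emph{heavy} if its gain is at least $2\zeta_i$.
Let $\mathcal E_i$ be the event that generation $i$ has two heavy intervals whose indices differ by $2$ or $3$.
Let $\mathcal E'$ be the event that some interval of generation $j$ has gain at least $z/4$.
We claim that
\begin{equation}\label{e:incl}
[G_t>z]\subseteq\mathcal E'\cup\mathcal E_2\cup\dots\cup\mathcal E_j.
\end{equation}

Let $\Gamma_i$ be the largest gain of a union of two consecutive intervals of generation $i$.
If $G_t>z$, then $\Gamma_1=z$.
Two consecutive intervals of generation $i-1$ split into four of generation $i$.
Outside $\mathcal E_i$, some consecutive pair among these four contains all the heavy ones, and the other two gain less than $2\zeta_i$ each.
Thus $\Gamma_{i-1}\le\Gamma_i+4\zeta_i$.
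If no $\mathcal E_i$ occurs, we obtain $\Gamma_j\ge z/2$, so $\mathcal E'$ occurs.
This proves \eqref{e:incl}.

Next, suppose that $[s,s+\tau]$ has gain at least $2\zeta$, where $0<\zeta\le z/8$.
Then $G_s<z$ and $G_{s+\tau}\ge G_s+2\zeta$.
Let $x=\zeta\lceil G_s/\zeta\rceil$, so that $G_s\le x<G_s+\zeta$.
Since $X_s\le x+us$, \eqref{e:comp} gives $G_{s+\tau}\le x+\sup_{r\le\tau}(D^{x+us,s}_r-ur)$.
Therefore
\begin{equation}\label{e:grid}
\sup_{r\le\tau}\big(D^{x+us,s}_r-ur\big)>\zeta
\quad\text{for some }x\in\{0,\zeta,\dots,\lceil z/\zeta\rceil\zeta\}.
\end{equation}
For each fixed $x$ this event has probability $h_u(\zeta,\tau)$.
There are at most $2z/\zeta$ values of $x$, and exactly $9$ if $\zeta=z/8$.
This bounds $\PP[\mathcal E']$ by the first term of \eqref{e:size}.

For $\mathcal E_i$ there are at most $2\cdot2^i$ pairs of intervals, and for each of them at most $(2z/\zeta_i)^2$ pairs of values of $x$ in \eqref{e:grid}.
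The starting times in a pair differ by at least $2\tau_i$.
So Lemma~\ref{l:dec} bounds the probability of each choice by $h_u(\zeta_i,\tau_i)^2+\psi(\tau_i)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:crit}}

Fix the constants
\[
b=4(a+2),\qquad d=\lceil\log_2(32b)\rceil,\qquad A=41\cdot4^{(a+2)d},\qquad M=16A^2,
\]
and the sequences
\[
t_n=2^nL,\qquad z_n=\Lambda t_n,\qquad q_n=2AQ_n,\qquad
u_n=u+4A\Lambda\sum_{N<m\le n}q_m.
\]
Note that $N\ge M\ge2d$, and that
\begin{equation}\label{e:q}
q_n\ge2^{-an},\qquad q_n\ge2A\chi(t_n),\qquad q_{n}\le2^aq_{n+1}.
\end{equation}
We prove by induction on $n\ge0$ that
\begin{equation}\label{e:ind}
h_{u_n}(z_n,t_{n+j})\le2^jq_n\qquad\text{for every integer }j\ge0.
\end{equation}

If $n\le N$, then $u_n=u$, and \eqref{e:time1}, \eqref{e:H1} and \eqref{e:H2} give
\[
h_u(z_n,t_{n+j})\le h_u(\Lambda L/8,2^{n+j}L)\le2^{n+j}2^{-(a+1)N}\le2^j2^{-an}\le2^jq_n.
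\]

Now let $n>N$ and assume \eqref{e:ind} for all smaller indices.
Let $J\ge0$ be the smallest integer with $2^Jq_n\ge1/(4A)$.
It suffices to prove
\begin{equation}\label{e:short}
h_{u_{n-1}}(z_n,t_{n+j})\le2^jq_n\qquad\text{for }0\le j\le J.
\end{equation}
Indeed, this gives \eqref{e:ind} for $j\le J$.
Moreover $u_n-u_{n-1}=4A\Lambda q_n\ge\Lambda2^{-J}=z_n/t_{n+J}$, so \eqref{e:time2} with $\tau=t_{n+J}$ gives \eqref{e:ind} for $j>J$.

The case $j=0$ of \eqref{e:short} follows from \eqref{e:H2} and \eqref{e:q}.
Let $1\le j\le J$.
By the minimality of $J$,
\begin{equation}\label{e:small}
2^jq_n<\frac1{2A},
\end{equation}
and so $j<an$ by \eqref{e:q}.
For $2\le i\le j$ put
\[
d_i=d+\Big\lfloor\frac{\min\{i,j-i\}}{b}\Big\rfloor.
\]
Then $1\le d_i\le d+n/8\le n$.
The choices of $b$ and $d$ also give
\begin{equation}\label{e:weights}
\sum_{i=2}^j2^{-d_i}\le4b\,2^{-d}\le\frac18,\qquad
4^{(a+2)d_i}\le4^{(a+2)d}\,2^{\min\{i,j-i\}/2}.
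\end{equation}

We apply Lemma~\ref{l:size} with slope $u_{n-1}$, $z=z_n$, $t=t_{n+j}$ and $\zeta_i=z_{n-d_i}$, so that $\tau_i=t_{n+j-i}\ge t_n$.
By \eqref{e:H2}, the first term of \eqref{e:size} is at most $9\cdot2^j\chi(t_n)$.
Since $u_{n-1}\ge u_{n-d_i}$, the induction hypothesis and \eqref{e:q} give
\[
h_{u_{n-1}}(\zeta_i,\tau_i)\le2^{j-i+d_i}q_{n-d_i}\le2^{-i+(a+1)d_i}\,2^jq_n.
\]
Using \eqref{e:weights} and $\sum_{k\ge0}2^{-k/2}\le4$, we obtain
\begin{align*}
h_{u_{n-1}}(z_n,t_{n+j})
&\le8(2^jq_n)^2\sum_{i=2}^j2^{-i}4^{(a+2)d_i}
+2^j\chi(t_n)\Big(9+8\sum_{i=2}^j2^{-(j-i)}4^{d_i}\Big)\\
&\le A(2^jq_n)^2+A\,2^j\chi(t_n).
\end{align*}
By \eqref{e:small} and \eqref{e:q}, each of the last two terms is at most $2^jq_n/2$.
This proves \eqref{e:short}, and hence \eqref{e:ind}.

Finally, let $\theta$, $t$ and $n$ be as in the proposition, so that $t_n\le\theta t<2t_n$.
The smallest $j\ge0$ with $t_{n+j}\ge t$ satisfies $2^j\le2t/t_n\le4/\theta$.
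Thus \eqref{e:ind} gives
\[
h_{u_n}(\theta\Lambda t,t)\le4q_n/\theta\le MQ_n/\theta.
\]
Since $G^u_t\le G^{u_n}_t+(u_n-u)t$ and $u_n-u\le8A^2\Lambda(2^{-N}+2\Sigma_n)$, this implies \eqref{e:crit}.
\qed

\section{Delays and concentration around the median}\label{s:delay}

\subsection{Proof of Lemma~\ref{l:square}}

Let $\mathcal G$ be the event that the four variables $X_L$, $D^{x,L}_L$, $D^{y,L}_L$ and $D^{x+y,2L}_L$ are all at most $y$.
Then $\PP[\mathcal G^{\mathsf c}]\le4\PP[X_L>y]$.
Suppose that $\mathcal G$ occurs.
If $X_L\le x$, then \eqref{e:comp} gives $X_{2L}\le x+y$ and then $X_{3L}\le x+2y$.
In any case $X_{2L}\le2y$, so $D^{2y,2L}_L\le x$ also implies $X_{3L}\le x+2y$.
Therefore
\[
\mathcal G\cap[X_{3L}>x+2y]\subseteq[X_L>x]\cap[D^{2y,2L}_L>x],
\]
and Lemma~\ref{l:dec} concludes the proof.
\qed

\subsection{Proof of Theorem~\ref{t:weak}}

Let $s_k\to\infty$.
By Assumption~\ref{a:speed} and a diagonal argument, we may pass to a subsequence such that, for every integer $i\ge0$, the law of $X_L/L$ at $L=3^{-i}s_k$ converges weakly to a probability measure $\mu_i$ on $[-2,2]$.
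It suffices to show that $\mu_0$ is a point mass, for then $(X_{s_k}-\med(X_{s_k}))/s_k\to0$ in probability along this subsequence.

Let $[w_-,w_+]$ be the smallest closed interval that supports all the $\mu_i$, and let $M$ correspond to $a=1$.
We claim that for $|u|\le3$ and every integer $N\ge M$,
\begin{equation}\label{e:claim}
\mu_i([u,\infty))<4^{-N}\text{ for infinitely many }i
\quad\Longrightarrow\quad w_+\le u+40M2^{-N}.
\end{equation}
To see this, fix $i'\ge0$ and $\theta\in(0,1]$, and take one of these indices $i$ with $\theta3^{i-i'}\ge1$.
Since $\psi\to0$, condition \eqref{e:H1} holds with $\chi=\psi$ and $L=3^{-i}s_k$ for all large $k$.
By \eqref{e:default} we may apply Proposition~\ref{p:crit} with $t=3^{-i'}s_k$.
The integer $n=\lfloor\log_2(\theta3^{i-i'})\rfloor$ does not depend on $k$, so $\Sigma_n\to0$ and $Q_n\to2^{-n}$ as $k\to\infty$.
Hence
\[
\mu_{i'}\big((u+80\theta+40M2^{-N},\infty)\big)\le M2^{-n}/\theta.
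\]
Letting $i\to\infty$ and then $\theta\to0$ proves \eqref{e:claim}.

Next, let $i\ge1$ and $\gamma,\eps>0$.
Apply Lemma~\ref{l:square} with $L=3^{-i}s_k$, $y=(w_++\eps)L$ and $x=y-\gamma L$.
Letting $k\to\infty$ and then $\eps\to0$, we get
\begin{equation}\label{e:limsq}
\mu_{i-1}\big((w_+-\gamma/3,\infty)\big)\le\mu_i\big((w_+-\gamma,\infty)\big)^2.
\end{equation}

Suppose that $\gamma:=(w_+-w_-)/2>0$.
Each $\mu_i$ gives mass at most $1/2$ to one of the two open half-lines bounded by the midpoint $w_+-\gamma$.
Replacing $X$ by $-X$ if necessary, we may assume that $\mu_i((w_+-\gamma,\infty))\le1/2$ for infinitely many $i$.
By \eqref{e:limsq}, for every $m$ there are infinitely many $i$ with
\[
\mu_i\big((w_+-3^{-m}\gamma,\infty)\big)\le2^{-2^m}.
\]
For large $m$ we can thus use \eqref{e:claim} with $u=w_+-3^{-m}\gamma/2$ and $N=2m$.
This gives $3^{-m}\gamma/2\le40M4^{-m}$, which is false for large $m$.
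Hence $w_-=w_+$.
\qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

By \eqref{e:dini} we have $\varphi(r)\to0$ and
\begin{equation}\label{e:tail}
\lim_{L\to\infty}\sum_{m\ge0}\psi(2^mL)=0.
\end{equation}
Choose $s_k\to\infty$ such that $\med(X_{s_k})/s_k$ converges to some $v\in[-2,2]$.
By Theorem~\ref{t:weak}, $X_{s_k}/s_k\to v$ in probability.

Fix an integer $a\ge1$ and $\eps\in(0,1)$, and choose $N\ge M$ with $M2^{-N}\le\eps$.
Take $\chi=\psi$ and $\Lambda=40$.
We can pick $L=s_k\ge1$ so large that $M\Sigma_\infty\le\eps$ and that \eqref{e:H1} holds both for $X$ with $u=v+\eps$ and for $-X$ with $u=-v+\eps$.
By \eqref{e:default}, Proposition~\ref{p:crit} applies in both cases.
With $\theta=\eps$ it gives
\begin{equation}\label{e:final}
\PP\Big[\sup_{s\le t}|X_s-vs|>121\eps t\Big]\le\frac{2M}{\eps}Q_n
\qquad\text{for }t\ge L/\eps,\quad n=\lfloor\log_2(\eps t/L)\rfloor.
\end{equation}
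Since $\sum_nQ_n<\infty$, the Borel--Cantelli lemma along the times $2^nL/\eps$ shows that almost surely $\limsup_s|X_s/s-v|\le242\eps$.
This proves \eqref{e:lln}.

If $\varphi$ is doubling, take $a$ such that $\varphi(2r)\ge2^{1-a}\varphi(r)$ for all $r\ge1$.
Then $\varphi$ decays at most polynomially, so $\psi\le C\varphi$ on $[1,\infty)$.
Consequently,
\[
Q_n\le\frac{\varphi(2^nL)}{\varphi(L)}+C\sum_{m=0}^n2^{-(n-m)}\varphi(2^nL)\le C(\eps)\varphi(t),
\]
where we used $2^nL\ge\eps t/2$.
Now \eqref{e:dev} follows from \eqref{e:final}, after renaming $\eps$ and enlarging the constant to cover $t<L/\eps$.
\qed

\section{Proof of Theorem~\ref{t:poly}}\label{s:poly}

Fix $a=\lceil2\alpha\rceil$, the corresponding $M$, and $R_0$ such that $\psi(t)\le(R_0/t)^\alpha$ for all $t>0$.
For $\eps>0$ and $R\ge R_0$, call the pair $(\eps,R)$ \emph{admissible} if
\[
\PP\Big[\sup_{s\le t}|X_s-vs|>\eps t\Big]\le(R/t)^\alpha\qquad\text{for all }t>0.
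\]
Since $|v|\le2$, the pair $(4,R_0)$ is admissible.
The freedom to take $\Lambda$ small in Proposition~\ref{p:crit} lets us repeat the argument of Section~\ref{s:delay} with constants that do not depend on $\eps$.

\begin{lemma}\label{l:contract}
There are $\rho\in(0,1)$ and $K>1$, depending only on $\alpha$, such that if $(\eps,R)$ is admissible, then so is $(\rho\eps,KR)$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $\alpha$.
Take $\chi(t)=(R/t)^\alpha$ and $\Lambda=16\eps$.
By admissibility, \eqref{e:H2} holds for $X$ whenever $|u-v|\le\eps$, and for $-X$ whenever $|u+v|\le\eps$.

Choose an integer $N_1\ge M$ with $M2^{-N_1}\le1/100$, and put $p=2^{-(a+1)N_1-1}$.
Next choose $m$ so large that $N=2m$ and $\theta=3^{-m}/200$ satisfy
\[
N\ge M,\qquad M2^{-N}\le\theta,\qquad(1-p)^{2^m}\le2^{-(a+1)N-1}.
\]
Finally choose $K_1\ge1$ so large that
\[
K_1^{-\alpha}\le p,\qquad
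6\cdot2^mK_1^{-\alpha}\le2^{-(a+1)N-1},\qquad
\frac{MK_1^{-\alpha}}{1-2^{-\alpha}}\le\theta,
\]
and let $L=K_1R$.
For every initial scale at least $L$ in Proposition~\ref{p:crit}, we have $M\Sigma_\infty\le\theta$ and, since $a>\alpha$, $Q_n\le C2^{-\alpha n}$.

For $i\ge0$ let
\[
p_i=\PP\big[X_{3^iL}>(v+\eps)3^iL-\eps L/2\big].
\]
We first show that $p_0\le1-p$.
Otherwise \eqref{e:H1} would hold for $-X$ at scale $L$, with $u=-(v+\eps/2)$ and $N_1$ in place of $N$.
Then \eqref{e:crit}, with $1/100$ in place of $\theta$, would give
\[
\PP\big[(v+\eps/2)t-X_t>0.48\,\eps t\big]\longrightarrow0,
\]
contradicting \eqref{e:lln}.

Lemma~\ref{l:square} with $y=(v+\eps)3^iL$ and $x=y-\eps L/2$ gives $p_{i+1}\le p_i^2+5K_1^{-\alpha}$.
Since squaring is $2$-Lipschitz on $[0,1]$, induction yields
\[
p_m\le(1-p)^{2^m}+5(2^m-1)K_1^{-\alpha}.
\]
So \eqref{e:H1} holds for $X$ at scale $3^mL$, with $u=v+\eps-3^{-m}\eps/2$.
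Put $\rho=1-3^{-m}/4$.
As $u-v+3\theta\Lambda\le\rho\eps$, Proposition~\ref{p:crit} gives
\[
h_v(\rho\eps t,t)\le MQ_n/\theta\le C(R/t)^\alpha\qquad\text{for }t\ge3^mL/\theta.
\]
The same argument applies to $-X$.
Choose $K$ with $K^\alpha\ge2C$ and $K\ge3^mK_1/\theta$.
The required bound follows for $t\ge KR$, and it is trivial for $t<KR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
By Lemma~\ref{l:contract}, $(4\rho^k,K^kR_0)$ is admissible for every $k\ge0$.
Let $\gamma=\log(1/\rho)/(4\log K)$.
Given a large $L$, take the largest $k$ with $K^kR_0\le\sqrt L$.
Then $4\rho^k\le CL^{-2\gamma}$, so
\begin{equation}\label{e:power}
\PP\big[|X_L-vL|>L^{1-\gamma}\big]\le L^{-\alpha/2}\qquad\text{for all large }L.
\end{equation}

Put $\delta=\frac13\min\{\gamma,\alpha/(2a+2)\}$ and $\kappa=\delta/(1+\delta)$.
Let $t^{1-\kappa}\le z\le t$, so that $tz^{-\delta}\le z$.
We may assume that $z$ is large, since \eqref{e:nagaev} holds for bounded $z$ after enlarging $C$.
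We use Proposition~\ref{p:crit} with
\[
\chi=\psi,\qquad\Lambda=40,\qquad L=\sqrt z,\qquad u=v+L^{-\gamma},\qquad\theta=\frac{z}{80t},
\]
and with the largest integer $N$ such that $2^{-(a+1)N}\ge2L^{-\alpha/2}$.
Its hypotheses hold by \eqref{e:power} and \eqref{e:default}.
We have $2^{-N}\le CL^{-\alpha/(2a+2)}$ and $\Sigma_\infty\le CL^{-\alpha}$.
So for large $z$,
\[
(u-v)t+40\big(\theta+M2^{-N}+M\Sigma_\infty\big)t\le\frac z2+\frac{tz^{-\delta}}2\le z.
\]
Moreover $2^nL\ge z/160$ and $a\ge2\alpha$, whence
\[
Q_n\le(160/\sqrt z)^a+C(2^nL)^{-\alpha}\le Cz^{-\alpha}.
\]
Therefore $h_v(z,t)\le MQ_n/\theta\le Ctz^{-1-\alpha}$.
Together with the same bound for $-X$, this proves \eqref{e:nagaev}.

Since $\delta<\alpha$, we have $(1-\kappa)(1+\alpha)>1$.
The almost sure bound follows from the Borel--Cantelli lemma with $t=2^k$ and $z=t^{1-\kappa}$.
\end{proof}

\section{Proof of Theorem~\ref{t:pos}}\label{s:pos}

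The walker is non-decreasing, so $\PP[X_L=0]$ decreases to a limit $p<1$ as $L\to\infty$.
Lemma~\ref{l:square} for $-X$, with $x=-1$ and $y=0$, reads
\[
\PP[X_{3L}=0]\le\PP[X_L=0]^2+\psi(L).
\]
Hence $p\le p^2$, and so $p=0$.

Let $a=1$, $\chi=\psi$ and $\theta=1/48$, and choose $N\ge M$ with $M2^{-N}\le\theta$.
By \eqref{e:tail} there is $L$ such that $\PP[X_L=0]+\psi(L)\le4^{-N}$ and $M\Sigma_\infty\le\theta$.
We apply Proposition~\ref{p:crit} to $-X$ with $u=-1/L$ and $\Lambda=8/L$.
Condition \eqref{e:H1} holds by the choice of $L$.
Condition \eqref{e:H2} holds because $s/L-X_s\le t/L$ for all $s\le t$.
We conclude that $\PP[t/L-X_t>t/(2L)]\to0$, so $v\ge1/(2L)$.
\qed

\section{Applications}\label{s:app}

The environments in this section and the next are built as follows.
We take a translation-invariant Poisson process of (possibly labeled) closed convex subsets of $\RR^2$, only finitely many of which meet any bounded set.
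Each point of the plane receives a color determined by the sets that contain it.
We let $\eta_t(x)$ be the limit of the color of $(x,t')$ as $t'\downarrow t$, which makes $\eta$ c\`adl\`ag.
The clocks are independent rate-one Poisson processes, independent of the sets.
Assumptions~\ref{a:inv} and~\ref{a:speed} then hold.

For $f_1,f_2$ as in Definition~\ref{d:dec} we have the standard bound
\begin{equation}\label{e:poisson}
\Cov(f_1,f_2)\le\EE\big[\text{number of sets that meet both $B_1$ and $B_2$}\big].
\end{equation}
Indeed, let $\Pi$ be the collection of these sets.
Given $\Pi$, the functions $f_1$ and $f_2$ are independent, so $\Cov(f_1,f_2)=\Cov(\EE[f_1\mid\Pi],\EE[f_2\mid\Pi])$.
Each $\EE[f_i\mid\Pi]$ lies in $[0,1]$ and is constant on $[\Pi=\varnothing]$, so its variance is at most $\PP[\Pi\ne\varnothing]$.

\subsection{The Boolean model}

Let the sets be discs whose centers have intensity $\lambda$ and whose radii are i.i.d.\ copies of $R$.
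Color a point $1$ if it is covered and $0$ otherwise.
A disc that meets both boxes has radius $R\ge r/2$, and its center lies in a given square of side $5r+2R\le12R$.
By \eqref{e:poisson}, covariances are at most $144\lambda\,\EE[R^2;R\ge r/2]$.
Thus \eqref{e:lln} holds for every jump rule $g$ as soon as
\[
\EE\big[R^2\log(2+R)\big]<\infty.
\]
This is within a logarithm of the condition $\EE[R^2]<\infty$, without which the whole plane is covered.

\subsection{Optimality of the deviation bounds}\label{ss:optimal}

Let $\varphi\le1$ be a rate satisfying \eqref{e:dini}, and put $\eps_k=\varphi(2^k)-\varphi(2^{k+1})$ for $k\ge0$.
Take the bands $\RR\times[s,s+2^k]$, where $s$ runs over a Poisson process on $\RR$ of intensity $\eps_k2^{-k}$, independently for each $k$.
Color a point $1$ if it is covered and $0$ otherwise.
The mean number of bands that contain a given time interval of length $r\ge1$ is
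\[
\sum_k\eps_k(1-r2^{-k})_+\in\big[\tfrac12\varphi(4r),\ \varphi(r)\big].
\]
So $\mathscr D(\varphi)$ holds by \eqref{e:poisson}.

Let the walker jump to the right with probability $1/2+\eta_t(x)/4$ and to the left otherwise.
Then $\EE X_t=t(1-e^{-\varphi(1)})/2$ and $X_t/t$ is bounded in $L^2$ for $t\ge1$, so $v<1/3$.
Inside a band the drift is $1/2$.
Hence, given the environment, $X_s-vs$ increases by more than $\tau/10$ over a covered interval of large length $\tau$ with probability at least $1/2$.
It follows that
\[
\PP[X_t-vt>t/10]\ge\varphi(4t)/8\qquad\text{for large }t,
\]
which matches \eqref{e:dev} when $\varphi$ is doubling.

Now let $\varphi(r)=r^{-\alpha}$ and $C\le z\le t/40$.
The mean number of bands of length at least $20z$ that begin in $[0,t/2]$ is at least $ctz^{-1-\alpha}$.
Taking $\tau=20z$, we see that the left-hand side of \eqref{e:nagaev} is at least $c\min\{1,tz^{-1-\alpha}\}$.

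\section{Counterexample for every non-summable rate}\label{s:counter}

We now prove Theorem~\ref{t:converse}.
As in \cite[Section~9]{BHT}, the environment is made of long tilted strips that push the walker, with larger strips overriding smaller ones.
In that example a single strip has a positive chance of steering the walker at its own scale.
Ours are too sparse for this, and the speed changes only through the accumulated effect of many scales.

\subsection{The environment}

Put $\eps_k=\min\{\varphi(4^k),1\}/68$ for $k\ge0$.
Since \eqref{e:dini} fails, $\sum_k\eps_k=\infty$.
Let $\Pi_k$ be independent Poisson processes on $\RR^2$ of intensity $\eps_k16^{-k}$.
Given a sequence of signs $\sigma=(\sigma_k)_{k\ge0}$, attach to each $(x,t)\in\Pi_k$ the \emph{strip of level $k$}
\[
\big\{(x+\sigma_k(s/4-y),\ t+s):\ 0\le s\le4^k,\ 0\le y\le2^k\big\}.
\]
A point has color $\sigma_k$ if $k$ is the highest level of a strip containing it, and color $0$ if it lies in no strip.
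We write $\PP_\sigma$ for the resulting law, with the walker of Theorem~\ref{t:converse}.

In the coordinates $(x-\sigma_kt/4,t)$, a strip of level $k$ is a $2^k\times4^k$ rectangle, and a box with sides at most $5r$ fits in a $7r\times5r$ rectangle.
The mean number of strips of level $k$ that meet such a box is therefore at most
\begin{equation}\label{e:count}
\eps_k16^{-k}(2^k+7r)(4^k+5r).
\end{equation}
This is summable in $k$, so the colors are well defined.
Only levels with $4^k\ge r$ can meet two boxes at time-distance at least $r$.
By \eqref{e:poisson}, covariances are at most
\[
\sum_{k:\,4^k\ge r}6\eps_k\big(2^{-k}+7r4^{-k}\big)
\le\frac{6\varphi(r)}{68}\Big(2+\frac{28}3\Big)=\varphi(r).
\]
Thus $\PP_\sigma$ satisfies $\mathscr D(\varphi)$ for every $\sigma$.

\subsection{Eventually constant signs}

\begin{lemma}\label{l:signs}
If $\sigma_k=1$ for all large $k$, then $\liminf_tX_t/t\ge1/4$, $\PP_\sigma$-almost surely.
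If $\sigma_k=-1$ for all large $k$, then $\limsup_tX_t/t\le-1/4$, $\PP_\sigma$-almost surely.
\end{lemma}

\begin{proof}
By reflection it is enough to prove the first statement.
Without changing its law, we may drive the walker by a single Poisson clock with i.i.d.\ marks.
Let $Z_t=t/4-X_t$.
We must show that $\limsup_tZ_t/t\le0$.

We use the area-preserving coordinates $(\xi,t)=(t/4-x,t)$, in which the walker is at $(Z_t,t)$.
If $\sigma_k=1$, the strip attached to a point $(\xi,t)$ of $\Pi_k$ is $[\xi,\xi+2^k]\times[t,t+4^k]$.
Where $\eta=1$, the process $Z$ moves like the L\'evy process $W$ that has drift $1/4$, jumps by $-1$ at rate $3/4$, and jumps by $+1$ at rate $1/4$.
Since $\EE W_1<0$, the process $e^{cW}$ is a supermartingale for small $c>0$.
A union bound over unit time intervals gives
\begin{equation}\label{e:levy}
\PP\Big[\sup_{0\le s\le s'\le4^k}(W_{s'}-W_s)\ge2^k-2\Big]\le C4^ke^{-c2^k}.
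\end{equation}
Fix $k_0\ge2$ such that for all $k\ge k_0$ we have $\sigma_k=1$ and the bound in \eqref{e:levy} is at most $1/2$.

For integers $y\ge0$ let $\tau(y)=\inf\{t:Z_t\ge y\}$.
Let $\mathcal F_y$ be generated by the processes $\Pi_k$ with $k<k_0$, the points with $\xi\le y$ of the other $\Pi_k$, and the trajectory of $Z$ up to time $\tau(y)$.
Until that time the walker reads only colors at points with $\xi\le y$.
So the restrictions of $(\Pi_k)_{k\ge k_0}$ to $\{\xi>y\}$ are independent of $\mathcal F_y$.

Let $k(y)$ be the largest $k\ge k_0$ such that $\Pi_k$ has a point in
\[
(y,y+1]\times[\tau(y)-4^k/2,\ \tau(y)],
\]
and let $k(y)=0$ if there is none.
If $\tau(y)=\infty$, use $0$ in place of $\tau(y)$ in this definition.
Then $k(y)$ is $\mathcal F_{y+1}$-measurable and independent of $\mathcal F_y$, and its law does not depend on $y$.
With $\lambda_k=\eps_k4^{-k}/2$, we have for $k\ge k_0$
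\[
\pi_k:=\PP_\sigma[k(y)=k]=(1-e^{-\lambda_k})\prod_{k'>k}e^{-\lambda_{k'}}\in[\lambda_k/2,\ \lambda_k].
\]

For $k\ge k_0$ consider the event
\[
E_{y,k}=\big[k(y)=k\text{ and }\tau(y+2^k)\ge\tau(y)+4^k/2\big]\in\mathcal F_{y+2^k},
\]
where the second condition is understood to hold if $\tau(y)=\infty$.
Suppose that $k(y)=k$ and $\tau(y)<\infty$.
Then $\eta=1$ on $[y+1,y+2^k]\times[\tau(y),\tau(y)+4^k/2)$, and $Z_{\tau(y)}\le y+1$.
To reach $y+2^k$ in this time interval, $Z$ must increase by at least $2^k-2$ after its last visit to $(-\infty,y+1]$, and during that period it moves like $W$.
By \eqref{e:levy} and the strong Markov property given the environment,
\begin{equation}\label{e:block}
\PP_\sigma[E_{y,k}\mid\mathcal F_y]\ge\pi_k/2.
\end{equation}

Define the $(\mathcal F_y)$-stopping times $y_0=0$ and $y_{i+1}=y_i+2^{k(y_i)}$.
Their increments are i.i.d., with mean at most $1+\sum_k2^k\lambda_k<\infty$.
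Hence $y_n=O(n)$ almost surely.
On the other hand,
\[
\tau(y_n)\ge\sum_{k\ge k_0}\frac{4^k}2\sum_{i<n}\mathbf 1_{E_{y_i,k}}.
\]
We apply \eqref{e:block} and the strong law for bounded martingale differences, separately for each $k$.
This gives, almost surely,
\[
\liminf_{n\to\infty}\frac{\tau(y_n)}n\ge\sum_{k\ge k_0}\frac{4^k\pi_k}4\ge\frac1{16}\sum_{k\ge k_0}\eps_k=\infty.
\]
If some $\tau(y_n)$ is infinite, then $Z$ is bounded above.
Otherwise, $Z_t/t\le y_{n+1}/\tau(y_n)$ for $\tau(y_n)\le t<\tau(y_{n+1})$, and this bound tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{t:converse}}

We construct sign sequences $\sigma^{(j)}$, times $t_j\ge j$ and levels $K_0<K_1<\cdots$ recursively, starting from $\sigma^{(0)}\equiv1$ and $K_0=0$.
For $j\ge1$, let $\sigma^{(j)}$ agree with $\sigma^{(j-1)}$ up to level $K_{j-1}$ and be equal to $(-1)^j$ above it.
By Lemma~\ref{l:signs} and Assumption~\ref{a:speed}, there is $t_j\ge j$ such that the event
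\[
H_j=\Big[(-1)^jX_{t_j}\ge t_j/5\ \text{ and }\ \sup_{s\le t_j}|X_s|\le2t_j\Big]
\]
has $\PP_{\sigma^{(j)}}$-probability at least $1-2^{-j}$.
This event depends on the environment only through the strips that meet $[-2t_j,2t_j]\times[0,t_j]$.
By \eqref{e:count}, we can choose $K_j>K_{j-1}$ such that, whatever the signs, the mean number of such strips with level above $K_j$ is at most $2^{-j}$.

Let $\sigma$ be the sequence that agrees with $\sigma^{(j)}$ up to level $K_j$ for every $j$.
Couple $\PP_\sigma$ and $\PP_{\sigma^{(j)}}$ by using the same Poisson processes, clocks and marks.
This shows that $\PP_\sigma[H_j]\ge1-3\cdot2^{-j}$.
Hence $X_t/t$ does not converge in distribution under $\PP_\sigma$.
By the Borel--Cantelli lemma, almost surely $H_j$ occurs for all large $j$, which gives the stated bounds on the lower and upper limits.
\qed

\end{document}
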